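# The sharp saturation time of magic in random quantum circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magic measures how far a state lies from the classically simulable stabilizer states. Simulations of brick-wall Haar random circuits on $N$ qudits indicate that its distance from the Haar value decays as $Ne^{-\alpha t}$, with a fitted rate $\alpha$. What sets this rate? We prove, for every prime local dimension, that the second stabilizer Rényi entropy and, in odd dimension, the mana relax with the same rate $\gamma$. It is the decay rate of the mean squared purity of a half chain. Both measures saturate at depth $(1+o(1))\ln N/\gamma$, and this holds for quenched averages. We show that $0.341\le\gamma\le0.447$ for qubits and $0.976\le\gamma\le1.022$ for qutrits. Magic therefore saturates in less than two thirds of the depth needed for anticoncentration, before the circuit is a relative-error 2-design. Stabilizer Rényi entropies of every positive index saturate at depth $\Theta(\ln N)$, whereas the stabilizer fidelity violates the exponential law.

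---

Stabilizer states can be highly entangled and still be easy to simulate. A quantum computation must therefore also produce nonstabilizerness, or magic. Its most widely used computable measures are the stabilizer Rényi entropies (SREs) [2] and the mana [3]. Turkeshi, Tirrito and Sierant [1] asked how quickly local chaotic dynamics generates this resource. For brick-wall Haar random circuits, they found numerically that the distance from the Haar value behaves as
$$\Delta M\simeq aNe^{-\alpha t}. \tag{1}$$
Their large-system data concern annealed averages, their mana data reach 14 qutrits, and each rate $\alpha$ is fitted separately.

Analytical work has approached Eq. (1) from two sides. For random matrix product states of bond dimension $\chi$, the SRE deficit scales as $N/\chi^2$ [4], and mana in random circuits has been studied by replica methods [5]. Separately, logarithmic-depth relative-error designs were built from structured circuits [6], and have now been established for the ordinary brick wall [7,8]. Li [8] proves that qubit brick-wall circuits are $k$-designs with relative error $\epsilon$ at depth $O(k+\log(N/\epsilon))$. This gives saturation of the annealed second SRE at depth $O(\log N)$. It leaves the constant undetermined, and it does not address the mana, which is not a polynomial in the state.

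Here we determine the rate in Eq. (1) and the leading constant of the saturation time. The upper and lower bounds match for both the second SRE and the mana. The proofs work at fixed local dimension and use no replica limit. The resulting depth lies below the depth at which relative-error designs form, so no improvement of those design theorems could give it.

## I. Stabilizer entropies and mana

Let $d$ be prime. Write $P_u$, $u\in\mathbb Z_d^{2N}$, for the Pauli strings, chosen Hermitian when $d=2$. For odd $d$, the phase-point operators are $A_u=P_uA_0P_u^\dagger$, where $A_0|x\rangle=|-x\rangle$. The SRE of index $q>0$ and the mana of a pure state are
$$M_q=\frac1{1-q}\ln\Big(d^{-N}\sum_u|\langle P_u\rangle|^{2q}\Big),\qquad \mathcal M=\ln\Big(d^{-N}\sum_u|\langle A_u\rangle|\Big),$$
with $q=1$ understood as a limit.

We treat both together. Let $O_u$ denote either family, let $\mathbb E_u$ be the uniform average over labels, and set
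$$X_u=d^{N/2}\langle O_u\rangle,\qquad p(u)=d^{-2N}|X_u|^2,\qquad \mathcal D_q=\frac{\ln\mathbb E_u|X_u|^{2q}}{q-1}.$$
Then $p$ is a probability distribution, and $\mathcal D_q$ is its Rényi divergence from the uniform distribution. This divergence is nonnegative, nondecreasing in $q$, additive on products and nonincreasing under marginalization [11]. For the respective families,
$$M_q=N\ln d-\mathcal D_q,\qquad \mathcal M=\tfrac12\big(N\ln d-\mathcal D_{1/2}\big). \tag{2}$$

The generalized stabilizer entropies (GSEs) of Ref. [1] are $M_W=-\ln\zeta_W$, with $\zeta_W=\operatorname{tr}(W|\Psi\rangle\langle\Psi|^{\otimes k})$. Here $W=w^{\otimes N}$ commutes with the $k$-fold Clifford action, and $w=\sum_{(x,y)\in\mathcal T}|x\rangle\langle y|$ for a subspace $\mathcal T\subset\mathbb Z_d^{2k}$ [10]. The qutrit entropy $M_Y$ has $w=\frac13\sum_PP^{\otimes3}$.

## II. Brick-wall Haar random circuits

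Take an open chain with $N$ even, prepared in $|0\rangle^{\otimes N}$. Odd layers act on the pairs $(2i-1,2i)$ and even layers on the pairs $(2i,2i+1)$. All gates are independent and Haar distributed. We write $\Psi_t$ for the state after $t$ layers and $\mathbb E$ for the circuit average.

For a measure $M$ with Haar mean $M^{\rm Haar}$, the quenched deficit is $\Delta M=M^{\rm Haar}-\mathbb EM(\Psi_t)$. For a fixed tolerance $\epsilon>0$, the saturation time $t_{\rm sat}$ is the least depth from which on $|\Delta M|\le\epsilon$.

Let $\rho_x(t)$ be the reduced state to the left of bond $x$ in the infinite chain, and let $\mu_x(t)=\operatorname{tr}\rho_x(t)^2$ be its purity. It depends only on gates within distance $t$ of the bond, and $\mu_x(t)\ge d^{-t}$. Its mean is known [12]:
$$\mathbb E\mu_x(t)=e^{-\kappa t+O(1)},\qquad \kappa=\ln\frac{d^2+1}{2d}. \tag{3}$$
Throughout, $c$ and $C$ are positive constants that may depend on any fixed parameter, but not on $N$ or $t$.

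## III. Annealed averages in replica space

With $k$ replicas, each site carries the operators on $(\mathbb C^d)^{\otimes k}$, with inner product $\langle a|b\rangle=d^{-k}\operatorname{tr}(a^\dagger b)$. Permutations $\sigma\in S_k$ are unit vectors, and distinct permutations have overlap at most $1/d$. The identity permutation is denoted $e$.

For an interval $I$, let $G_I$ be the orthogonal projector onto the span of the vectors $|\sigma\rangle^{\otimes I}$. This is the Haar average of $k$-fold conjugation by a unitary on $I$. An averaged layer is thus an orthogonal projector. We write $T_h$ for any product of $h$ consecutive averaged layers. Then
$$\mathbb E\operatorname{tr}\big(w^\dagger|\Psi_t\rangle\langle\Psi_t|^{\otimes k}\big)=\langle w|T_t|r\rangle,\qquad r=\big(d^k|0\rangle\langle0|^{\otimes k}\big)^{\otimes N}.$$

A product vector $w=\bigotimes_iw_i$ is *admissible* if $\|w_i\|\le K$, for a fixed $K\ge1$, and $|\langle w_i|\sigma\rangle|\le1$ for all $i$ and $\sigma$. The vector $r$ is admissible, with all overlaps equal to 1. A single-site vector has *dominant set* $\mathcal S$ if its overlaps equal 1 on $\mathcal S$ and have modulus at most $1/2$ elsewhere.

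Overlaps are products of traces over cycles. Three single-site vectors will be needed.

1. The vector $d\,\mathbb E_u\,O_u\otimes O_u^\dagger$ is the swap. A tensor product of swaps is a permutation, and is the only element of its dominant set.
2. For even $k$, the vector $d^{k/2}\mathbb E_uA_u^{\otimes k}$ has overlap $d^{\#\text{even cycles}-k/2}$, because $A_u^2=1$ and $\operatorname{tr}A_u=1$. Its dominant set consists of the pairings of the replicas.
3. The vector $d^2\mathbb E_u(P_u\otimes P_u^\dagger)^{\otimes2}$ has overlap $d^{\#\text{cycles}-4}$, times $d^2$ if the operators along every cycle multiply to the identity for all $u$. For $d=2$, its dominant set consists of $e$ and the three pairings. For odd $d$, it consists of $e$ and the two pairings that match $P_u$ with $P_u^\dagger$.

In cases 2 and 3, $\sigma^{-1}\tau$ has at least two nontrivial cycles whenever $\sigma\ne\tau$ are both dominant.

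## IV. Deep circuit limit

As $t\to\infty$, $T_t$ tends to the projector $G$ of the whole chain. The Haar moment formula gives
$$\langle w|G|r\rangle=\prod_{j=1}^{k-1}(1+jd^{-N})^{-1}\sum_{\sigma\in S_k}\prod_i\langle w_i|\sigma\rangle. \tag{4}$$
In particular, the Haar mean of $e^{\mathcal D_2}$ is bounded uniformly in $N$.

In a Haar random state, the $X_u$ are asymptotically Gaussian, apart from the identity string [13,14]. Let $z$ be a Gaussian variable with $\mathbb E|z|^2=1$, circular complex for Pauli strings in odd dimension and real otherwise. Up to $o(1)$, one has $M_2^{\rm Haar}=N\ln d-\ln(1+\mathbb E|z|^4)$ and $\mathcal M^{\rm Haar}=\frac12N\ln d+\frac12\ln(2/\pi)$.

## V. Analytical results

The first result defines the rate and locates it.

**Theorem 1.** *The limit*
$$\gamma=-\lim_{t\to\infty}\frac1t\ln\mathbb E\big[\mu_x(t)^2\big]$$
*exists, does not depend on $x$, and satisfies*
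$$2\kappa-\ln(1+\delta_d)\le\gamma\le2\kappa,\qquad \delta_d=\frac{(d^2-1)^2(d^4-5)}{2d^6(d^4-9)}. \tag{5}$$
*In particular, $\gamma>3\kappa/2$ for every $d$.*

The main result identifies $\gamma$ as the rate of magic spreading.

**Theorem 2.** *Let $M$ be $M_2$, or $\mathcal M$ with $d$ odd, and fix $\eta>0$.*

*(a) There are $t_0$ and $C$ such that, for all $t\ge t_0$ and all $N$,*
$$Ne^{-(\gamma+\eta)t}-C\le\Delta M\le Ne^{-(\gamma-\eta)t}+C .$$

*(b) If $N\to\infty$ with $t\ge(1+\eta)\ln N/\gamma$, then $\mathbb E|M(\Psi_t)-M^{\rm Haar}|\to0$. Moreover, $\mathbb E_uF(|X_u|)\to\mathbb EF(|z|)$ in probability for every bounded continuous $F$.*

*Consequently, for every fixed tolerance,*
$$t_{\rm sat}=(1+o(1))\,\frac{\ln N}{\gamma}.$$
*The annealed second SRE obeys (a) and has the same saturation time.*

The rates fitted in Ref. [1] agree with Eq. (5) within their error bars.

| Measure | Proved range of the rate | Fit in Ref. [1] |
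|---|---|---|
| $M_2$, qubits | $[0.341,\ 0.447]$ | $0.43(3)$ |
| $M_2$, qutrits | $[0.976,\ 1.022]$ | $1.03(3)$ |
| Mana, qutrits | $[0.976,\ 1.022]$ | $1.05(9)$ |

For the other entropies we obtain bounds without matching constants.

**Theorem 3.** *(a) For every $q>0$, the convergence in Theorem 2(b) holds for $M_q$, and $\Delta M_q\ge Ne^{-Ct}-C$ for $t\ge1$. Hence $t_{\rm sat}=\Theta(\ln N)$ for every index.*

*(b) For every GSE there is $\gamma_W\ge\kappa$ such that $\mathbb E\zeta_W/\mathbb E_{\rm Haar}\zeta_W\to1$ when $N\to\infty$ with $t\ge(1+\eta)\ln N/\gamma_W$. For $M_Y$, one may take $\gamma_Y$ to be the decay rate of $\mathbb E\operatorname{tr}\rho_x(t)^3$, which lies in $[(\kappa+\gamma)/2,\gamma]$.*

Small-system data in Ref. [1] suggested a size-independent saturation time for $q>2$. Part (a) rules this out at large $N$.

Finally, Eq. (1) does not extend to every magic monotone. Let $F_{\rm stab}$ be the largest squared overlap with a stabilizer state. Haar random states have $-\ln F_{\rm stab}=N\ln d-O(\ln N)$, by a union bound over stabilizer states [15].

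**Proposition 4.** *At every fixed depth, almost surely, $\limsup_{N\to\infty}-N^{-1}\ln F_{\rm stab}(\Psi_t)\le\frac12\ln d$.*

## VI. Discussion

The rate has a simple interpretation in the domain-wall picture of Zhou and Nahum [16]. The Haar value comes from spatially uniform dominant permutations. Corrections come from walls that cross the full depth of the circuit and can sit at order $N$ positions, as in the dilute-gas description of output probabilities [17]. For the collision probability, the wall is one transposition and costs $\mathbb E\mu_x$. For magic, neighbouring domains differ by at least two cycles, and the cheapest wall costs $\mathbb E\mu_x^2$. This is the circuit counterpart of the factor $\chi^{-2}$ in Ref. [4].

Magic saturation and anticoncentration thus occur at different depths. On a ring, the mean collision probability exceeds $d^{-N}$ by a factor at least $\exp(cNe^{-\kappa t})$ when $Ne^{-\kappa t}$ is large [9]. Opening the ring loses at most a factor $d^{2t}$, since the marginal on all but $2t$ sites is unchanged. Because $\gamma>3\kappa/2$, the collision probability at $t_{\rm sat}$ is still at least $\exp(N^{1/3})$ times its Haar value for large $N$. The ensemble is then far from a relative-error 2-design, although its Pauli spectrum is already Gaussian.

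## VII. Conclusions and outlook

One entanglement quantity fixes the relaxation rate and the saturation time of both the second SRE and the mana. We have not determined the subexponential prefactor in Eq. (1), or a closed form for $\gamma$. The attraction between walls predicted in Ref. [16] suggests that $\gamma<2\kappa$ strictly. The sharp constants for $q\ne2$ and for $M_Y$ remain open, as does the saturation time of the stabilizer fidelity.

## VIII. Methods

### A. Norms of evolved product vectors

We use one external estimate on the dynamics. The Hamiltonian $\sum_i(1-G_{\{i,i+1\}})$ on an interval has a gap $\Delta(k,d)>0$ independent of the length [18]. The detectability lemma [19] then gives
$$\|T_2-G_I\|\le(1+\Delta/4)^{-1/2}=:e^{-g} \tag{6}$$
for the brick wall on any interval $I$ of at least two sites.

Call $v$ *excited on $I$* if $G_Iv=0$. It is then excited on every larger interval. Let $I^{+s}$ be $I$ extended by $s$ sites on each side, within the chain.

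**Lemma 5.** *(i) If $v$ is excited on $I$, then $T_sv$ is excited on $I^{+s}$.*

*(ii) If $v$ is excited on $j$ intervals of at least two sites whose extensions $I^{+1}$ are disjoint, then $\|T_2v\|\le e^{-gj}\|v\|$.*

*(iii) An admissible vector on $n$ sites obeys $\|T_hw\|\le C^{1+n/h}$ for all $h\ge1$.*

*Proof.* (i) This is the light-cone argument of Ref. [19]. Extend $I$ to $I'\subset I^{+1}$ so that no gate of the next layer crosses an end of $I'$. That layer commutes with $G_{I'}$. Iterate.

(ii) Extend each interval in the same way. Then $T_2$ equals a contraction times the tensor product of the two-layer circuits inside the extended intervals. Apply Eq. (6) to each factor.

(iii) First, $\|G_Bw_B\|\le C_1$ for every interval $B$. Indeed, if $d^{|B|}\ge2k!$, the Gram matrix of the vectors $|\sigma\rangle^{\otimes B}$ is at least $1/2$, so $\|G_Bw_B\|^2\le2k!$. For shorter $B$, use $\|w_B\|\le K^{|B|}$.

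Choose $\theta>0$ with $(2\theta)^{g/4}\le K^{-2}$, and set $\ell=\lfloor\theta h\rfloor$. If $\ell<2$ or $n=1$, the bound $K^n$ suffices. Otherwise divide the chain into blocks with lengths in $[\ell,2\ell]$, using one block if $n<\ell$. Insert $G_B+(1-G_B)$ on each block, and consider the term with $1-G_B$ on a set $J$ of blocks.

After $s$ layers, this term is excited on $B^{+s}$ for all $B\in J$. Keep every $(1+\lceil2(s+1)/\ell\rceil)$-th member of $J$. This gives at least $|J|\ell/[2(\ell+s+1)]$ intervals to which (ii) applies. Summing over $s=0,2,\dots,2\lfloor h/2\rfloor-2$ gives a total of at least $\frac14|J|\ell\ln(h/2\ell)$.

The term is therefore contracted by $(2\theta)^{g\ell|J|/4}\le K^{-2\ell|J|}$, which cancels the norm of $w$ on the blocks in $J$. The sum over $J$ is at most $(1+C_1)^{1+n/\ell}$. ∎

### B. Decay rates of domain walls

On the infinite chain, let $\mathcal H_{\sigma\tau}$ be the closed span of product vectors equal to $\sigma$ far to the left and to $\tau$ far to the right. If $\sigma=\tau$, restrict to the orthogonal complement of the uniform vector. The two layers act on this space as orthogonal projectors $\Pi$ and $\Pi'$. Multiplication by $\sigma^{-1}$ on every site is unitary and commutes with the gates. Hence $\|\Pi\Pi'\|$ depends only on $\omega=\sigma^{-1}\tau$, and we call it $\lambda_\omega$.

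For alternating projectors, $\|T_h\|\le\lambda_\omega^{h-1}$. Since $T_{2j+1}=(\Pi\Pi'\Pi)^j$ is positive, the spectral theorem also gives
$$\lambda_\omega=\sup_v\lim_{h\to\infty,\ h\text{ odd}}\langle v|T_h|v\rangle^{1/h}, \tag{7}$$
where $v$ ranges over any set with dense span. Put $f_\omega(\rho)=\prod\operatorname{tr}\rho^m$, with one factor for each cycle of $\omega$ and $m$ its length.

**Lemma 6.** *(i) If $\omega\ne e$ and $f_\omega$ is convex, then $\mathbb Ef_\omega(\rho_x(t))=\lambda_\omega^te^{o(t)}$. In particular, $\gamma$ exists and $\lambda_{(12)(34)}=e^{-\gamma}$.*

*(ii) For every $\omega\ne e$, $\lambda_\omega\le e^{-\kappa}$. If $\omega$ has at least two nontrivial cycles, then $\lambda_\omega\le e^{-\gamma}$.*

*(iii) $\lambda_e\le e^{-2\kappa}$.*

*Proof.* Let $\Omega$ be the operator equal to $e$ left of bond $x$ and to $\omega$ right of it. The vectors $v=\Omega\,(P_1\otimes\dots\otimes P_k)$, with finitely supported Pauli strings $P_a$, have dense span. Let $U$ be the depth-$h$ circuit on $n$ sites containing all relevant light cones, chosen so that the first layer covers every site. Then
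$$\langle v|T_h|v\rangle=\mathbb E\,d^{-nk}\operatorname{tr}\Big[\Omega^\dagger U^{\otimes k}\Omega\bigotimes_a(P_aUP_a^\dagger)^\dagger\Big]. \tag{8}$$

Reshape $d^{-n/2}U$ into a matrix $S$. Its rows are indexed by the inputs and outputs left of $x$, and its columns by those right of $x$. Then $\varrho=SS^\dagger$ is a reduced density matrix of the Choi state of $U$. The matrix $S_a$ obtained from $P_aUP_a^\dagger$ has the same singular values as $S$, because $P_a$ is a product unitary.

A cycle of length $m$ contributes $\operatorname{tr}(SS_{a_1}^\dagger\cdots SS_{a_m}^\dagger)$ to Eq. (8). By Hölder's inequality, its modulus is at most $\operatorname{tr}\varrho^m$, with equality for $v=\Omega$. For $\omega\ne e$, Eq. (7) becomes
$$\lambda_\omega=\lim_{h\to\infty,\ h\text{ odd}}\big(\mathbb Ef_\omega(\varrho)\big)^{1/h}. \tag{9}$$

(i) Measure the left input registers of the Choi state in the computational basis, and then the right ones. At each step, the reduced state of the opposite side is the average of its conditional states. By convexity, the mean of $f_\omega$ cannot decrease [20]. Each final state is $U|y\rangle$ for a basis state $y$, and has the same law as $U|0\rangle$. Thus $\mathbb Ef_\omega(\rho_x(t))\ge\mathbb Ef_\omega(\varrho)$, which gives the lower bound for odd $t$. For even $t$, the spectrum of $\rho_x(t)$ equals that at depth $t-1$ or $t+1$.

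Conversely, $\mathbb Ef_\omega(\rho_x(t))=\langle\Omega|T_t|r\rangle$ can be computed on $O(t)$ sites. Apply Lemma 5(iii) to the first $h=\lceil\eta t\rceil$ layers and the norm bound to the rest. This gives the upper bound $C\lambda_\omega^{t-h-1}$, with $\eta$ arbitrarily small. Finally, $(\operatorname{tr}\rho^2)^2$ is convex.

(ii) By (i) and Eq. (3), $\lambda_{(12)}=e^{-\kappa}$. Insert $\operatorname{tr}\varrho^m\le\operatorname{tr}\varrho^2\le1$, valid for $m\ge2$, into Eq. (9).

(iii) For $\omega=e$, we need only strings $P_a$ that are not all the identity. Equation (8) equals $\mathbb E\prod_ac_a$, where $c_a=d^{-n}\operatorname{tr}(P_a^\dagger UP_aU^\dagger)$ and $|c_a|\le1$. If exactly one string is nontrivial, the mean vanishes. Otherwise, by Cauchy–Schwarz, it is bounded by $\mathbb E|c_a|^2$ for one of the nontrivial strings. This is a two-replica matrix element, with $v=P_a\otimes P_a^\dagger$.

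One layer turns this $v$ into a finite combination of configurations of $e$ and the swap $s$. A gate on a wall acts as [12]
$$|es\rangle,\ |se\rangle\ \mapsto\ \tfrac12e^{-\kappa}\big(|ee\rangle+|ss\rangle\big).$$
Each later layer meets every wall. It replaces a configuration with $j$ walls by a positive combination of total weight $e^{-\kappa j}$. Nonuniform configurations have $j\ge2$, while the uniform one is fixed and orthogonal to $v$. Hence $\mathbb E|c_a|^2\le C_ve^{-2\kappa h}$, and Eq. (7) finishes the proof. ∎

### C. Bounds on the rate: proof of Theorem 1

Existence follows from Lemma 6. Jensen's inequality and Eq. (3) give $\gamma\le2\kappa$.

For the other bound, put $Q=d^2$. Fix the state before a gate $V$ acts on bond $x$, and assume by reflection that $\mu_{x+1}\le\mu_{x-1}$. Let $\overline{\operatorname{tr}}$ denote the normalized trace. Expand
$$\rho_{x+1}=Q^{-1}\sum_ja_j\otimes H_j$$
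in a Hermitian two-site basis, orthonormal for $\overline{\operatorname{tr}}$, with $H_0=1$. Rotate the traceless elements so that $\operatorname{tr}(a_ia_j)=b_j\delta_{ij}$ for $i,j\ge1$. Then $b_j\ge0$ and $\sum_jb_j=Q\mu_{x+1}-\mu_{x-1}$. The purity after the gate is
$$\mu_x'=\frac1d\Big(\mu_{x-1}+\sum_{j\ge1}b_j\phi(H_j)\Big), \tag{10}$$
where $\phi(H)$ is the squared norm of the part of $VHV^\dagger$ supported on the left site.

Since $\mathbb E\phi=1/(Q+1)$, we have $\mathbb E\mu_x'=e^{-\kappa}(\mu_{x-1}+\mu_{x+1})/2$. The random sum in Eq. (10) carries the fraction
$$\frac{Q\mu_{x+1}-\mu_{x-1}}{Q(\mu_{x-1}+\mu_{x+1})}\le\frac{Q-1}{2Q}$$
of this mean.

It remains to bound the relative variance $\beta=\operatorname{Var}\phi/(\mathbb E\phi)^2$. The function $\mathbb E\phi(H)^2$ is a conjugation-invariant quartic form on traceless Hermitian matrices. For normalized $H$, $\beta$ is therefore affine in $s=\overline{\operatorname{tr}}H^4\ge1$. Two cases determine this line.

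- Average over $H$ uniform on the unit sphere. Then $\phi$ has the beta distribution with parameters $(Q-1)/2$ and $(Q^2-Q)/2$. Together with the fourth moments of the sphere, this gives
$$(s,\beta)=\Big(\frac{2Q^2-3}{Q^2+1},\ \frac{2Q}{Q^2+1}\Big).$$
- Take $H=(Q|00\rangle\langle00|-1)/\sqrt{Q-1}$. Then $\phi=(d\mu-1)/(Q-1)$, where $\mu$ is the one-site purity of a Haar random two-qudit state. The variance of $\mu$ is $2(Q-1)^2/[(Q+1)^2(Q+2)(Q+3)]$ [21], so
$$(s,\beta)=\Big(\frac{Q^2-3Q+3}{Q-1},\ \frac{2Q}{(Q+2)(Q+3)}\Big).$$

The slope is $-10(Q^2-1)/[Q(Q^2-4)(Q^2-9)]<0$. Evaluating at $s=1$ gives $\beta\le2(Q^2-5)/[Q(Q^2-9)]$.

By the triangle inequality for standard deviations, $\operatorname{Var}\mu_x'\le\delta_d(\mathbb E\mu_x')^2$. Therefore
$$\mathbb E\mu_x'^2\le(1+\delta_d)\,e^{-2\kappa}\,\frac{\mu_{x-1}^2+\mu_{x+1}^2}2 .$$
Iterating over layers proves Eq. (5). Finally, $\delta_d\le99/896<\frac12\ln\frac54\le\kappa/2$. ∎

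### D. Expansion in dilute defects

The next estimate passes from single walls to the whole chain. It is a polymer expansion, in the spirit of those for gapped spin systems [22]. It holds for any chain length and either parity of the first layer.

**Proposition 7.** *Let $w_*$ have dominant set $\mathcal S$. Let $0<\alpha\le2\kappa$ satisfy $\lambda_{\sigma^{-1}\tau}\le e^{-\alpha}$ for all distinct $\sigma,\tau\in\mathcal S$. Let $w$ be admissible, with $w_i=w_*$ except possibly on the first and last $t+1$ sites. For every $\eta>0$ and all sufficiently large $t$, uniformly in $N\ge2$,*
$$\Big|\langle w|T_t|r\rangle-\sum_{\sigma\in S_k}\prod_i\langle w_i|\sigma\rangle\Big|\le C\Big[\exp\big(Ne^{-(\alpha-\eta)t}+e^{-ct}\big)-1+d^{-N}\Big]. \tag{11}$$

*Proof.* Suppose first that $N\le t^{3/2}$. Split the layers into three nearly equal groups. Apply Lemma 5(iii) to the outer groups and Eq. (6) to the middle one. This gives $|\langle w|(T_t-G)|r\rangle|\le C^{1+\sqrt t}e^{-ct}$, and Eq. (4) proves the claim. From now on, $N>t^{3/2}$ and $\eta<1/8$.

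*Factorization.* Let $h=\lceil\eta t\rceil$. Let $L$ be a fixed integer multiple of $t$, large enough that $2^{-(L-2t-2)/2}\le e^{-3\kappa t}$. Divide the chain into blocks with lengths in $[L,2L]$. The first and last $t+1$ sites of a block are its *margins*, and the rest is its *core*. After layer $h$, insert on every block
$$1=\sum_\sigma E_B^\sigma+R_B,\qquad E_B^\sigma=(|\sigma\rangle\langle\sigma|)^{\otimes B}.$$
The Gram matrix of the uniform vectors is within $\varepsilon_L=k!\,d^{-L}$ of the identity. Hence
$$\|R_B-(1-G_B)\|\le\varepsilon_L,\qquad\|R_B\|\le1,\qquad\big\|R_B|\sigma\rangle^{\otimes B}\big\|\le\varepsilon_L .$$

Say that a block carrying $E_B^\sigma$ has *label* $\sigma$. Gates fix $|\sigma\sigma\rangle$, so a uniform region shrinks by at most one site per side per layer, in either time direction. All gates touching the core of a labelled block can thus be deleted.

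Each term of the expansion now factorizes. A labelled core contributes $\langle w_*|\sigma\rangle^{|\text{core}|}$. The other factors are amplitudes of open chains, which we call *segments*. An interior segment consists of a margin with label $\sigma$, then $n\ge0$ unlabelled blocks, then a margin with label $\tau$. An end segment has only one such margin.

*Segment bounds.* Let $\mathcal O$ be the operator inserted in a segment. The segment has at most $2L(n+1)$ sites. Lemma 5(iii), applied to the first and last $h$ layers, bounds its amplitude by
$$C^{n+1}\,\|T_{t-2h}\mathcal O\| .$$
We estimate this norm in two ways.

On every second unlabelled block, write $R_B$ as $1-G_B$ plus an error of norm at most $\varepsilon_L$. These blocks are at least $L\ge2t+2$ apart. Lemma 5(i) and (ii) give
$$\|T_{t-2h}\mathcal O\|\le\big(e^{-g\lfloor(t-2h)/2\rfloor}+\varepsilon_L\big)^{\lceil n/2\rceil}\le e^{-ctn}. \tag{12}$$
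This also covers end segments and the term with no labels.

Next, extend an interior segment by $\sigma$ to the left and by $\tau$ to the right. Because of the margins, its evolution agrees with that on the infinite chain. If $\sigma\ne\tau$, the range of $\mathcal O$ lies in $\mathcal H_{\sigma\tau}$. If $\sigma=\tau$ and $n\ge1$, the part of $\mathcal O$ along the uniform vector has norm at most $\varepsilon_L$, and Lemma 6(iii) applies to the rest. In both cases, for $\sigma,\tau\in\mathcal S$,
$$\|T_{t-2h}\mathcal O\|\le2e^{-\alpha(t-2h-1)}. \tag{13}$$

*Summation.* Define the weight of a segment as the modulus of its amplitude times the square roots of the moduli of the adjacent core factors. A label outside $\mathcal S$ then supplies a factor at most $e^{-3\kappa t}$.

Call a segment *trivial* if $n=0$ and it involves only one permutation. Its amplitude is a product of overlaps, so its weight is at most 1. Terms with only trivial segments give exactly the sum on the left of Eq. (11).

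For a nontrivial interior segment with dominant labels, combine Eqs. (12) and (13) using $\min(a,b)\le a^\eta b^{1-\eta}$. For other labels, use Eq. (12) and the core factor. At a given starting block, the sum of the weights over $n$ and both labels is at most
$$C\sum_{n\ge0}C^ne^{-c\eta tn}\,e^{-(1-\eta)\alpha(t-2h-1)}\le e^{-\alpha(1-4\eta)t}=:a$$
for large $t$. By Eq. (12), the nontrivial segments at either end have total weight at most $b=e^{-c't}$. So does the term with no labels.

Every other term is determined by its first label and its list of nontrivial segments. The total error is therefore at most
$$k!\big[(1+b)^2(1+a)^{N/L}-1\big]+b.$$
Rescaling $\eta$ gives Eq. (11). ∎

By Lemma 6(ii) and $\gamma\le2\kappa$, the proposition applies with $\alpha=\gamma$ to all three vectors of Sec. III. For $k=4$ it yields
$$\mathbb E\mathcal D_{1/2}\le\mathbb E\mathcal D_2\le\ln\mathbb Ee^{\mathcal D_2}\le Ne^{-(\gamma-\eta)t}+C.$$
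With Eq. (2), this proves the upper bounds in Theorem 2(a), including the annealed one.

### E. Self-averaging: proof of Theorem 2(b)

Let $N\to\infty$ with $t\ge(1+\eta)\ln N/\gamma$. The error in Eq. (11), used with a smaller $\eta$, tends to zero. We pass from four moments to a limit law by the infinitesimal form of Stein's method [23].

*Moments.* Let $u,u'$ be independent uniform labels. Let $\vartheta,\vartheta'$ be independent random signs if $z$ is real, and independent uniform phases otherwise. Fix $m$. For a product operator $a$ on the first $m$ sites, define
$$\Lambda(a)=\vartheta\,d^{N/2}\langle a\otimes O_{u_{>m}}\rangle,$$
and define $\Lambda'$ in the same way from $u'$ and $\vartheta'$. We take $a$ Hermitian if $z$ is real, and traceless in the Pauli case.

Every joint moment of order at most four either vanishes on averaging $\vartheta,\vartheta'$, or involves one of the vectors of Sec. III on the sites beyond $m$. The first $m$ factors can be rescaled to be admissible. By Proposition 7, only dominant permutations survive in the limit. The permutation $e$, dominant only in the Pauli case, contributes zero by tracelessness. The pairings give Wick's formula. These moments therefore converge to those of two independent Gaussian linear forms, each with covariance $\mathbb E\Lambda(a)\overline{\Lambda(b)}=\overline{\operatorname{tr}}(ab^\dagger)$.

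*Integration by parts.* Fix a nonzero single-site label, with operator $O$. Condition on the first $m$ labels of $u$ and $u'$. Let $J$ be the set of sites $j\le m$ where both equal the fixed label, and suppose $J$ is nonempty.

Choose a Hermitian $H$ for which $O'=i[H,O]$ has unit norm. Since $O$ is unitary, $O'\perp O$. Since $i[H,\cdot]$ is anti-self-adjoint, $i[H,O']=-O+O^\perp$ with $O^\perp\perp O$. In the Pauli case, $O'$ and $O^\perp$ are traceless.

Let $\partial_j$ be the derivative at $\theta=0$ along $\Psi\mapsto e^{-i\theta H_j}\Psi$. This rotation can be absorbed into the last gate on site $j$. It preserves the law of $\Psi_t$, so every derivative $\partial_j$ has mean zero.

Fix coefficients $\xi,\xi'$ and put $Y=\operatorname{Re}(\xi\vartheta X_u+\xi'\vartheta'X_{u'})$. Let $v$ be the variance of $\operatorname{Re}(\xi z+\xi'z')$, with $z'$ an independent copy of $z$. The variables $\partial_jY$ and $\partial_j^2Y+Y$ arise from $Y$ by replacing $O$ at site $j$ with $O'$ and $O^\perp$, respectively. Different sites give orthogonal strings.

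For Gaussian forms, the $\partial_jY$ would thus be independent with variance $v$. The $\partial_j^2Y+Y$ would be independent and centered, with bounded variance. Convergence of four moments gives
$$\limsup_N\Big(\Big\|\frac1{|J|}\sum_{j\in J}(\partial_jY)^2-v\Big\|_{L^2}+\Big\|\frac1{|J|}\sum_{j\in J}\partial_j^2Y+Y\Big\|_{L^2}\Big)\le\frac C{\sqrt{|J|}}.$$

Let $\varphi(s)=\mathbb Ee^{isY}$. Average the identity $\mathbb E\,\partial_j(e^{isY}\partial_jY)=0$ over $j\in J$. The last estimate yields
$$\limsup_N\sup_{0\le s\le1}|\varphi'(s)+vs\varphi(s)|\le C/\sqrt{|J|}.$$
Integrating gives $\limsup_N|\varphi(1)-e^{-v/2}|\le C/\sqrt{|J|}$. Now average over the first $m$ labels and let $m\to\infty$, so that $|J|\to\infty$ in probability. It follows that $(\vartheta X_u,\vartheta'X_{u'})$ converges in law to $(z,z')$.

For bounded continuous $F$, the mean of $\mathbb E_uF(|X_u|)$ over circuits therefore tends to $\mathbb EF(|z|)$, and its variance tends to zero.

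*Entropies.* Let $\mathbb E_u^*$ omit the identity string in the Pauli case. That string contributes exactly 1 to $\mathbb E_u|X_u|^4$. Proposition 7 gives $\mathbb Ee^{\mathcal D_2}\to|\mathcal S|$, which is the annealed statement. Equivalently, $\mathbb E\mathbb E_u^*|X_u|^4\to\mathbb E|z|^4$.

Together with convergence in law, this makes $|X_u|^4$ uniformly integrable once the identity string is omitted. Hence
$$\mathbb E_u^*F(|X_u|)\to\mathbb EF(|z|)\quad\text{in }L^1$$
for every continuous $F(x)=O(1+x^4)$. The contribution of the identity string is deterministic, and vanishes in the limit for $q<2$. Thus $\mathcal D_q$ converges in probability to a constant for each $0<q\le2$. Since $0\le\mathcal D_q\le\mathcal D_2$ and $\mathbb Ee^{\mathcal D_2}$ is bounded, it also converges in $L^1$.

The same argument, with Eq. (4) in place of Eq. (11), gives the same constants for Haar random states. Equation (2) completes the proof. ∎

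### F. Matching lower bounds

The Haar mean of $\mathcal D_2$ is bounded. It therefore suffices to bound from below $\mathbb E\mathcal D_2$ for Pauli strings and $\mathbb E\mathcal D_{1/2}$ for phase-point operators.

*Reduction to blocks.* The distribution $p$ arises by measuring $\Psi_t\otimes\overline{\Psi_t}$ site by site, in the basis of vectorized operators $O_u/\sqrt d$. For a fixed circuit, intervals separated by at least $2t$ sites have independent outcomes. For any such family of intervals,
$$\mathcal D_q\ge\sum_B\mathcal D_q(p_B), \tag{14}$$
where $p_B$ is the marginal on $B$. Write $f_B=d^{2|B|}p_B$ and $\chi_B^2=\mathbb E_u(f_B-1)^2$.

The $P_u$ are joint eigenvectors of the maps $O\mapsto P_vOP_v^\dagger$, and the $A_u$ are joint eigenvectors of $O\mapsto P_vOP_v$. Up to phases independent of $u$, the eigenvalues run through the characters of $u$, and each character has the same support as $v$. The corresponding Fourier coefficient of $p$ therefore has modulus $|\langle P_v\rangle|^2$ (compare Ref. [10]). For both families, Parseval's identity gives
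$$\chi_B^2=\sum_{v\ne0,\ \operatorname{supp}v\subset B}|\langle P_v\rangle|^4. \tag{15}$$

*Comparison with purities.* Take $|B|=8nt$. Choose bonds $x_1<\dots<x_{2n}$ in $B$, spaced by $4t$ and at distance at least $2t$ from its ends. Their light cones are disjoint. Hence the $\mu_{x_i}$ are independent and identically distributed, and the interval $I$ between $x_i$ and $x_j$ has purity $\mu_{x_i}\mu_{x_j}$.

For $i\le n<j$, let $e_I$ be the unit vector with entries $d^{-|I|}\mathbf 1[\operatorname{supp}v\subset I]$. Its inner product with the vector of entries $|\langle P_v\rangle|^2\mathbf 1[v\ne0]$ is
$$\mu_{x_i}\mu_{x_j}-d^{-|I|}\ge\tfrac12\mu_{x_i}\mu_{x_j},$$
because $\mu_x\ge d^{-t}$ and $|I|\ge4t$. The Gram matrix of the $e_I$ has entries $d^{-4t(|i-i'|+|j-j'|)}$, and so has norm at most 2. Bessel's inequality and Eq. (15) give
$$\chi_B^2\ge\tfrac18S_-S_+,\qquad S_-=\sum_{i\le n}\mu_{x_i}^2,\qquad S_+=\sum_{j>n}\mu_{x_j}^2. \tag{16}$$
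We use $\lfloor N/(16nt)\rfloor$ equally spaced intervals $B$ in Eq. (14), and put $\nu=\mathbb E\mu_{x_i}^2=e^{-\gamma t+o(t)}$.

*The second SRE.* Choose $n=\lceil8/\nu\rceil$. Then $\mathbb ES_\pm\ge8$ and $\operatorname{Var}S_\pm\le\mathbb ES_\pm$. By Chebyshev's inequality and independence, both sums are at least 4 with probability at least $1/4$. On that event, $\mathcal D_2(p_B)=\ln(1+\chi_B^2)\ge1$. Thus, for large $t$,
$$\mathbb E\mathcal D_2\ge\tfrac14\lfloor N/(16nt)\rfloor\ge Ne^{-(\gamma+\eta)t}-1.$$
Jensen's inequality gives the annealed bound.

*The mana.* For small $\eta$, choose $n=\lceil e^{(\gamma-2\eta)t}\rceil$. Equation (16) gives $\mathbb E\chi_B^2\ge e^{-5\eta t}$ for large $t$. We must exclude that this mean comes only from very large values of $f_B$.

The marginal $p_B$ is unchanged if the chain is shortened to $B^{+t}$. On that chain, $f_B$ is the average of $X_u^2$ over the labels outside $B$. Hence $\mathbb E\mathbb E_uf_B^3$ is a six-replica amplitude. Its boundary vector is $d^3\mathbb E_uA_u^{\otimes6}$ inside $B$, and $(12)(34)(56)$ on at most $t$ sites at each end. Since $|B^{+t}|e^{-(\gamma-\eta)t}\to0$, Proposition 7 gives $\mathbb E\mathbb E_uf_B^3\le C$.

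Now $\mathcal D_{1/2}(p_B)\ge\mathbb E_u(\sqrt{f_B}-1)^2$, and $(f-1)^2\le|\sqrt f-1|(\sqrt f+1)^3$ for $f\ge0$. By Cauchy–Schwarz,
$$\mathbb E\mathcal D_{1/2}(p_B)\ge\frac{(\mathbb E\chi_B^2)^2}{\mathbb E\mathbb E_u(\sqrt{f_B}+1)^6}\ge ce^{-10\eta t}.$$
Equation (14) gives $\mathbb E\mathcal D_{1/2}\ge Ne^{-(\gamma+9\eta)t}-1$ for large $t$. Rescaling $\eta$ completes Theorem 2(a).

At depth $(1-\eta)\ln N/\gamma$, the deficit therefore diverges. With part (b), this gives the stated saturation time. ∎

---

# Supplemental Material

## 1. Rényi index dependence: proof of Theorem 3(a)

Section VIII E proves convergence for $q\le2$. For $q>2$, write
$$M_q=\frac{N\ln d-\ln\Sigma_q}{q-1},\qquad\Sigma_q=\sum_u|\langle P_u\rangle|^{2q},\qquad1\le\Sigma_q\le e^{\mathcal D_2}.$$
For every $R>0$,
$$\Sigma_q-1\le R^{2q}d^{-N(q-2)}+\mathbb E_u^*\big(|X_u|^4\mathbf 1[|X_u|>R]\big).$$
Uniform integrability gives $\mathbb E\ln\Sigma_q\to0$, both for the circuit and for Haar random states.

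For the lower bound, choose sites $x$ spaced by $2t+1$ and put $y_x=|\langle Z_x\rangle|^2$. In the second moment of a Heisenberg-evolved Pauli string, cross terms average to zero. Each gate replaces a nontrivial two-site string by a uniformly random nontrivial one [12]. The trajectory that stays at $Z_x$ gives $\mathbb Ey_x\ge d^{-4t}$.

For $q\le2$, the marginal $p_x$ has a Fourier coefficient of modulus $y_x$. Pinsker's inequality for Rényi divergences [11] gives $\mathcal D_q(p_x)\ge\frac12\min(q,1)\,y_x^2$, which we insert into Eq. (14). For $q>2$, expectations factorize over the chosen sites, so $\Sigma_q\ge\prod_x(1+y_x^q)$. In both cases, Jensen's inequality yields
$$\Delta M_q\ge c\,\Big\lfloor\frac N{2t+1}\Big\rfloor\,d^{-4t\max(q,2)}-C. \qquad∎$$

## 2. Generalized stabilizer entropies: proof of Theorem 3(b)

The trace $\operatorname{tr}(w\sigma)$ counts the points of a subspace of $\mathcal T$, so it is a power of $d$. After division by its largest overlap, $w^\dagger$ has a nonempty dominant set $\mathcal S$. Set
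$$\gamma_W=\min\Big\{2\kappa,\ \min_{\sigma\ne\tau\in\mathcal S}\big(-\ln\lambda_{\sigma^{-1}\tau}\big)\Big\}.$$
Lemma 6(ii) gives $\gamma_W\ge\kappa$. Equations (4) and (11) give the convergence.

For $M_Y$, direct evaluation gives $\mathcal S=\{e,(123),(132)\}$. By Lemma 6(i), $-\ln\lambda_{(123)}$ is the decay rate of $\mathbb E\operatorname{tr}\rho_x^3$. Its stated range follows from $\mu_x^2\le\operatorname{tr}\rho_x^3\le\mu_x^{3/2}$ and $\mathbb E\mu_x^{3/2}\le(\mathbb E\mu_x\,\mathbb E\mu_x^2)^{1/2}$. ∎

## 3. Stabilizer fidelity: proof of Proposition 4

The argument pairs states with their complex conjugates, as in the known failure of multiplicativity of the stabilizer fidelity [24]. Draw the gates once on a half-infinite chain, and fix an even $L\ge2t$.

Delete all gates crossing the boundaries of consecutive blocks of length $L$, and call the resulting state $\Psi'$. It differs from $\Psi_t$ by at most $N/L$ unitaries, each on at most $2t$ sites. The Pauli coefficients of each have absolute sum at most $d^{2t}$. Pauli strings preserve the set of stabilizer states, so
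$$F_{\rm stab}(\Psi_t)\ge d^{-4tN/L}F_{\rm stab}(\Psi').$$

The full blocks of $\Psi'$ are independent and identically distributed, and their law is invariant under complex conjugation. Partition their state space into finitely many cells within which all fidelities are at least $1/2$. By the law of large numbers, the conjugates of the odd-numbered blocks and the even-numbered blocks have the same cell frequencies. Almost surely, all but $o(N)$ blocks can thus be arranged in pairs with $|\langle\bar\psi|\psi'\rangle|^2\ge1/2$.

A product of $L$ Bell pairs is a stabilizer state, and its squared overlap with such a pair is $d^{-L}|\langle\bar\psi|\psi'\rangle|^2\ge d^{-L}/2$. Each remaining block has squared overlap at least $d^{-L}$ with some basis state. Therefore
$$\limsup_{N\to\infty}-\frac1N\ln F_{\rm stab}(\Psi_t)\le\frac12\ln d+\frac{4t\ln d+\frac12\ln2}{L}.$$
Letting $L\to\infty$ proves the claim. ∎
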